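\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\exc}{\mathbf e}

\title[Merging costs: short proofs]{Short proofs of the limit theorems for merging costs in the additive Marcus--Lushnikov process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An additive Marcus--Lushnikov process gathers $n$ unit masses into one cluster in $n-1$ steps, and each step has a cost. Chassaing and Marchand proved a uniform law of large numbers for the cost of the first $\lceil\alpha n\rceil$ steps, using the hydrodynamic limit of the process. We give a one-page proof in discrete time. The law of the cluster sizes is at most a constant times $\sqrt n$ times a product measure, and under this product measure the mean cost of the next step has variance $O(1/n)$. We also give short proofs of their theorems on the total costs of Quick-Find-Biased and Quick-Find.
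\end{abstract}

\maketitle

\section{Introduction, models and results}

A Union--Find algorithm maintains a partition of $n$ elements while its classes are merged two at a time. The simplest implementations store the name of its class with each element, so that a union costs the size of the class that is renamed. Yao \cite{Yao} and Knuth and Sch\"onhage \cite{KS} studied the mean cost when the unions are prescribed by the edges of a random tree, taken in random order. Chassaing and Marchand \cite{CM} viewed this as a problem on coalescing particles and obtained concentration results and limit laws. The purpose of this note is to simplify their proofs.

\subsection{The additive Marcus--Lushnikov process}

In this process two clusters of sizes $x$ and $y$ merge at a rate proportional to $x+y$; see \cite{Al}. Costs depend only on the sequence of jumps, which can be described as follows \cite{Pi,CM}. Start from the partition of $[n]=\{1,\dots,n\}$ into singletons. At step $k\in\{1,\dots,n-1\}$, choose $v_k$ uniformly in $[n]$ and call its cluster the \emph{predator}. Choose the \emph{prey} $Q_k$ uniformly among the $n-k$ other clusters, and merge the two. Two given clusters of sizes $x$ and $y$ are then merged with probability $(x+y)/(n(n-k))$, as required. We write $L_k$ and $R_k$ for the sizes of the predator and of the prey.

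\subsection{Merging costs}

Let $U_1,U_2,\dots$ be independent, uniform on $[0,1]$, and independent of the process. Given a measurable cost function $\hat c$, set
\[
Y_k=\hat c(L_k,R_k,U_k),\qquad C_{n,m}=\sum_{k=1}^mY_k,
\]
\[
c(x,y)=\int_0^1\hat c(x,y,u)\,du,\qquad h(x,y)=\int_0^1\hat c(x,y,u)^2\,du .
\]
The main examples are
\begin{itemize}
\item \emph{Quick-Find} (QF): the cost $A_k$ is $L_k$ or $R_k$, according to a fair coin;
\item \emph{Quick-Find-Weighted} (QFW): the cost is $\min(L_k,R_k)$;
\item \emph{Quick-Find-Biased} (QFB): the cost is $R_k$.
\end{itemize}
For $0\le a<1$, the Borel distribution is
\[
b_a(x)=\frac{(ax)^{x-1}e^{-ax}}{x!},\qquad x=1,2,\dots
\]
It is the law of the total progeny of a branching process with Poisson$(a)$ offspring, and its first two moments are $(1-a)^{-1}$ and $(1-a)^{-3}$. Put $q(x,t)=e^{-t}\,b_{1-e^{-t}}(x)$. This is the solution of the additive Smoluchowski equation, but we shall not need that fact. The main theorem is \cite[Theorem 3.1]{CM}.

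\begin{theo}\label{main}
Assume that $h(x,y)\le\kappa(xy)^p$ for some constants $\kappa$ and $p$. For every $\eta\in(0,1)$,
\[
\sup_{\alpha\in[0,1-\eta]}\left|\frac{C_{n,\lceil\alpha n\rceil}}n-\varphi^c(\alpha)\right|\longrightarrow0
\]
in $L^2$, hence in probability, where
\begin{equation}\label{phi}
\varphi^c(\alpha)=\int_0^{\log\frac1{1-\alpha}}\sum_{x,y\ge1}x\,c(x,y)\,q(x,t)\,q(y,t)\,dt .
\end{equation}
\end{theo}

In \cite{CM} the cost is a nonnegative function of the larger size, the smaller size and $U_k$. In that case $\varphi^c$ is nondecreasing and $c$ is symmetric, so that the weight $x$ in \eqref{phi} may be replaced by $(x+y)/2$. Two particular cases form \cite[Theorem 1.1]{CM}.

\begin{coro}\label{examples}
Theorem \ref{main} applies to QF and to QFW, with
\begin{align*}
\varphi^{QF}(\alpha)&=\frac12\left(\frac\alpha{1-\alpha}+\log\frac1{1-\alpha}\right),\\
\varphi^{QFW}(\alpha)&=\int_0^{\log\frac1{1-\alpha}}\sum_{x,y\ge1}\frac{x+y}2\,\min(x,y)\,q(x,t)\,q(y,t)\,dt .
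\end{align*}
\end{coro}

\begin{rema}
These formulas correct three misprints in the 2004 version of \cite{CM}. First, the weight $(x+y)/2$ is missing from the statements there. It appears in the proof, and in the theorem as quoted in \cite{Zo}; without it the cost $\hat c\equiv1$ would give $\alpha-\alpha^2/2$ instead of $\alpha$. Second, the formula for QFW has a maximum in place of the minimum. Third, $\varphi^{QF}$ is printed with $1/(1-\alpha)$ in place of $\alpha/(1-\alpha)$, although it must vanish at $0$.
\end{rema}

\subsubsection*{The total cost of Quick-Find-Biased}
The next statement is \cite[Theorem 1.2]{CM}, with an error term.

\begin{theo}\label{qfb}
We have $\bigl\|C^{QFB}_{n,n-1}-\frac12n\log n\bigr\|_2=O\bigl(n\sqrt{\log n}\bigr)$. In particular, $C^{QFB}_{n,n-1}/(n\log n)\to\frac12$ in $L^2$.
\end{theo}

\subsubsection*{The total cost of Quick-Find}
Let $\exc$ be a normalized Brownian excursion. For $\beta\ge0$, put $m(\beta)=\min(n-1,\lfloor n-\beta\sqrt n\rfloor)$ and, with empty sums equal to $0$,
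\[
W_n(\beta)=n^{-3/2}\sum_{k=1}^{m(\beta)}A_k,\qquad
W(\beta)=\int_0^1\max_{0\le s\le t}\bigl(\exc(t)-\exc(s)-\beta(t-s)\bigr)\,dt .
\]
The last statement contains Theorems 1.4 and 1.5 and Corollary 1.6 of \cite{CM}.

\begin{theo}\label{qf}
On a suitable probability space, $\sup_{\beta\ge0}|W_n(\beta)-W(\beta)|\to0$ in probability. Thus $W_n$ converges in law to $W$, and $n^{-3/2}C^{QF}_{n,n-1}$ converges in law to $\int_0^1\exc(t)\,dt$. Moreover $W_n(\beta_n)\to0$ in probability if $\beta_n\to\infty$.
\end{theo}

\subsection{Earlier proofs, and what replaces them}

The only proof of Theorem \ref{main} that we know is the original one. It works in continuous time and starts from the convergence of the process to the Smoluchowski equation \cite{No,FG}. It extends this convergence to unbounded test functions by moment estimates, controls a martingale, and removes a random time change. Of these steps we keep only the martingale. The others are replaced by one inequality, Lemma \ref{domination}, and a variance computation for independent variables.

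The ingredients are classical. The product form of the law of the cluster sizes, and its relation to Borel variables, can be found in Pitman \cite{Pi}; Janson \cite{Ja} uses it for the total displacement in hashing. Removing a conditioning at the price of a factor $\sqrt n$ is a standard device for balls in bins \cite[Section 5.4]{MU}. The variance bound is the usual one for $U$-statistics \cite{Ho}. Our observation is that these crude tools already suffice, for all costs of polynomial growth at once.

For QFB, \cite{CM} estimates means and covariances in three regimes, using the phase transition theorem of Chassaing and Louchard \cite{CL}. Kuba and Panholzer \cite{KP} later obtained limit laws for QFB and QFW by the method of moments. We need only two bounds on first moments, and no covariances. For QF the simplification is more modest. We keep the idea of \cite{CM}, a comparison with the displacements in a parking scheme. Instead of quoting the limit theorems of \cite{FPV,CL}, we derive the limit from Donsker's theorem, by the argument of \cite{CMk,Ja}.

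Section \ref{embed} recalls two constructions of the process, with proofs. Theorem \ref{main} is proved in Section \ref{partial}, which uses only Lemma \ref{product}. Sections \ref{secqfb} and \ref{secqf} deal with the total costs. Throughout, $\F_m$ is the $\sigma$-algebra generated by $(v_k,Q_k,U_k)_{k\le m}$, and $K$ is a constant that may change from line to line and depends at most on $\eta,\kappa,p$.

\section{Two constructions of the process}\label{embed}

\subsection{The spanning tree model}\label{trees}

We follow \cite{Pi}. Give each cluster the structure of a rooted tree: at step $k$, the root of the prey becomes a child of $v_k$, through an edge numbered $k$. Put $r=n-m$. The first $m$ steps have
\[
N_m=\prod_{k=1}^mn(n-k)=n^m\,\frac{(n-1)!}{(r-1)!}
\]
equally likely outcomes. These outcomes are in bijection with the rooted forests on $[n]$ having $m$ edges numbered $1,\dots,m$. Indeed, when the edges of such a forest are inserted in order, the child end of each new edge is the root of a tree that does not contain the parent end.

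So each rooted forest with $m$ edges has probability $m!/N_m$, and the numbering of its edges is uniform. For $m=n-1$ this gives Yao's model, and also Cayley's formula: there are $n^{n-1}$ rooted trees on $[n]$.

\begin{lemm}\label{product}
Let $\xi=(\xi_1,\dots,\xi_r)$ list the cluster sizes after $m=n-r$ steps, in uniform random order. For positive integers $x_1,\dots,x_r$ with sum $n$,
\[
\Prob\bigl(\xi=(x_1,\dots,x_r)\bigr)=\frac nr\,\frac{m!}{n^m}\prod_{i=1}^r\frac{x_i^{x_i-1}}{x_i!}.
\]
\end{lemm}

\begin{proof}
There are $n!\prod_ix_i^{x_i-1}/x_i!$ sequences of rooted trees of sizes $x_1,\dots,x_r$ whose vertex sets partition $[n]$. Each has probability $m!/(N_m\,r!)$.
\end{proof}

\subsection{The parking model}\label{parking}

This construction \cite{CL,CM} is used only in Section \ref{secqf}. Cars $1,\dots,n-1$ arrive in turn on a circle of $n$ places. Each tries an independent uniform place, and moves forward from there until it finds a free one. Let $D_k$ be the number of moves of car $k$. A \emph{block} consists of a free place and the maximal run of occupied places just before it. A car fills the free place of the block that it tries, and this block merges with the next one.

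Label the places by an independent uniform permutation of $[n]$. Let $v_k$ be the label of the place tried by car $k$, and $Q_k$ the set of labels of the block following that of $v_k$. Then $(v_k,Q_k)_k$ is the process of Section 1.1.

To see this, suppose that, given $(v_i,Q_i)_{i<k}$, the cyclic order of the blocks is uniform, as it is for $k=1$. The label $v_k$ is uniform and independent of the labelling and of the earlier tries. So $Q_k$ is uniform among the $n-k$ blocks not containing $v_k$. The cyclic orders in which $Q_k$ follows the block of $v_k$ are in bijection with the cyclic orders of the blocks after the merger, which completes the induction. (A similar induction is used in \cite{RRH}.)

The total displacement has the following well-known expression \cite{CMk,Ja}.

\begin{lemm}\label{walk}
Fix $m<n$. For $l\in\mathbb Z$, let $\nu(l)$ be the number of cars among the first $m$ whose first try is $l$ modulo $n$. Then
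\[
\sum_{k=1}^mD_k=\sum_{j=1}^n\ \max_{j-n\le i\le j}\ \sum_{l=i+1}^j(\nu(l)-1).
\]
\end{lemm}

\begin{proof}
Let $Z(j)$ count those of the $m$ cars that move from $j$ to $j+1$, so that the left-hand side is $\sum_{j=1}^nZ(j)$. Place $j$ is visited by $Z(j-1)+\nu(j)$ cars and keeps the first, if any. Hence $Z(j)=\max(0,Z(j-1)+\nu(j)-1)$. Iterating $n$ times shows that $Z(j)$ is the larger of the maximum in the statement and $Z(j-n)+m-n$. The latter is less than $Z(j)$, because $Z$ has period $n$.
\end{proof}

\section{Analysis of partial costs}\label{partial}

Fix $\eta\in(0,1)$ and $n\ge1/\eta$. Only the steps $m+1$ with $0\le m<(1-\eta)n$ are involved in Theorem \ref{main}. For such an $m$, put $r=n-m\ge2$ and $a=m/n$, and let $\xi$ be as in Lemma \ref{product}. Let $X=(X_1,\dots,X_r)$ have \emph{independent} coordinates with law $b_a$.

\begin{lemm}\label{domination}
For every function $F\ge0$, we have $\displaystyle\E F(\xi)\le\frac{e\sqrt n}\eta\,\E F(X)$.
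\end{lemm}

\begin{proof}
If $x_1+\dots+x_r=n$, then $\prod_ib_a(x_i)=e^{-m}(m/n)^m\prod_ix_i^{x_i-1}/x_i!$. By Lemma \ref{product},
\[
\Prob(\xi=x)=\frac nr\cdot\frac{m!\,e^m}{m^m}\cdot\Prob(X=x).
\]
The first factor is at most $1/\eta$. The second is $1$ if $m=0$, and at most $e\sqrt m$ otherwise, by Stirling's bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $x^x/x!\le e^x$ and $ae^{1-a}$ increases on $[0,1]$,
\[
b_a(x)\le e\,\theta^{x-1}\quad\text{for }0\le a\le1-\eta,\qquad\text{where }\theta=(1-\eta)e^\eta<1 .
\]
Also $c^2\le h\le\kappa(xy)^p$. It follows that $\E[X_1^2\,h(X_1,X_2)]\le K$, and that
\begin{equation}\label{g}
g(a)=(1-a)\sum_{x,y\ge1}x\,c(x,y)\,b_a(x)\,b_a(y)
\end{equation}
is continuous on $[0,1-\eta]$. The substitution $a=1-e^{-t}$ in \eqref{phi} gives $\varphi^c(\alpha)=\int_0^\alpha g(a)\,da$.

\smallskip
\emph{One step.} For a function $f$ of two sizes, put
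\[
\Gamma_f(x_1,\dots,x_r)=\frac1{n(r-1)}\sum_{i\ne j}x_i\,f(x_i,x_j).
\]
By the definition of the process,
\[
\gamma_{m+1}:=\E[Y_{m+1}\mid\F_m]=\Gamma_c(\xi),\qquad\E[Y_{m+1}^2\mid\F_m]=\Gamma_h(\xi).
\]
Now evaluate these functions at $X$ instead of $\xi$. As $r/n=1-a$, we have $\E\Gamma_c(X)=g(a)$ and $\E\Gamma_h(X)\le K$. Each of the $r(r-1)$ terms of $\Gamma_c(X)$ shares an index with at most $4r$ terms, and is independent of each of the others. So
\[
\E\bigl(\Gamma_c(X)-g(a)\bigr)^2\le\frac{r(r-1)\cdot4r}{n^2(r-1)^2}\,\E[X_1^2\,h(X_1,X_2)]\le\frac Kn .
\]
Lemma \ref{domination}, applied to $F=(\Gamma_c-g(a))^2$ and to $F=\Gamma_h$, gives
\begin{equation}\label{onestep}
\E\bigl(\gamma_{m+1}-g(m/n)\bigr)^2\le Kn^{-1/2},\qquad\E Y_{m+1}^2\le Kn^{1/2}.
\end{equation}

\smallskip
\emph{Summation.} For $\ell\le\lceil(1-\eta)n\rceil$, write
\[
C_{n,\ell}-\sum_{m<\ell}g(m/n)=\sum_{m<\ell}(Y_{m+1}-\gamma_{m+1})+\sum_{m<\ell}\bigl(\gamma_{m+1}-g(m/n)\bigr).
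\]
The first sum on the right is a martingale. By Doob's inequality and \eqref{onestep}, the maximum over $\ell$ of its absolute value has $L^2$ norm at most $2(n\cdot Kn^{1/2})^{1/2}$. For the second sum, the triangle inequality and \eqref{onestep} give the bound $n\cdot Kn^{-1/4}$. Hence
\[
\Bigl\|\,\max_\ell\Bigl|C_{n,\ell}-\sum_{m<\ell}g(m/n)\Bigr|\,\Bigr\|_2\le Kn^{3/4}.
\]
Finally, since $g$ is continuous, the Riemann sums $\frac1n\sum_{m<\lceil\alpha n\rceil}g(m/n)$ converge to $\varphi^c(\alpha)$ uniformly on $[0,1-\eta]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
For QFW, $c(x,y)=\min(x,y)$. For QF, $c(x,y)=(x+y)/2$, so \eqref{g} and the first two Borel moments give
\[
g(a)=\frac{1-a}2\left(\frac1{(1-a)^3}+\frac1{(1-a)^2}\right).
\]
It remains to integrate over $[0,\alpha]$.
\end{proof}

\section{Analysis of the total cost of Quick-Find-Biased}\label{secqfb}

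Let $\chi_m=\frac1n\sum_i\xi_i^2$, where the $\xi_i$ are the cluster sizes after $m$ steps. Given $\F_{k-1}$ and $v_k$, the mean of $R_k$ is $(n-L_k)/(n-k)$. Therefore
\begin{equation}\label{means}
\E[L_k\mid\F_{k-1}]=\chi_{k-1},\qquad\rho_k:=\E[R_k\mid\F_{k-1}]=\frac{n-\chi_{k-1}}{n-k}\le\frac n{n-k}.
\end{equation}

\begin{lemm}\label{sizes}
For $1\le k\le n-1$, we have $\E L_k=\E\chi_{k-1}\le n^2/(n-k)^2$ and $\E R_k\le K\sqrt n$.
\end{lemm}

\begin{proof}
We have $\chi_0=1$ and $\chi_k=\chi_{k-1}+2L_kR_k/n$. Conditioning on $\F_{k-1}$ and $v_k$,
\[
\E\chi_k\le\Bigl(1+\frac2{n-k}\Bigr)\E\chi_{k-1}\le\Bigl(\frac{n-k+1}{n-k}\Bigr)^2\E\chi_{k-1}.
\]
The product telescopes, which proves the first bound.

In the final tree of Section \ref{trees}, the subtree hanging from edge $k$ has at least $R_k$ vertices, with equality if $k=n-1$. The law of its size does not depend on $k$, because the numbering of the edges is uniform. So $\E R_k\le\E R_{n-1}$. If the last two clusters have sizes $x$ and $y$, the mean of $R_{n-1}$ is $2xy/n$. Lemma \ref{product} with $r=2$ and Stirling's formula give
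\[
\E R_{n-1}=\frac{(n-2)!}{n^{n-2}}\sum_{x+y=n}\frac{x^x\,y^y}{x!\,y!}\le K\sqrt n\sum_{x+y=n}\frac1{\sqrt{xy}},
\]
where $x,y\ge1$. The last sum is bounded in $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{qfb}]
Write $j=n-k$. Put $\bar\rho_k=n/j$ if $j>\sqrt n$, and $\bar\rho_k=0$ otherwise. Then $\sum_k\bar\rho_k=\frac12n\log n+O(n)$, and
\[
C^{QFB}_{n,n-1}-\sum_k\bar\rho_k=M+T,\qquad M=\sum_k(R_k-\rho_k),\quad T=\sum_k(\rho_k-\bar\rho_k).
\]
The terms of $M$ are orthogonal and $R_k\le n$, so \eqref{means} gives
\[
\E M^2\le n\sum_k\E R_k=O(n^2\log n).
\]
By \eqref{means} and Lemma \ref{sizes},
\[
\E|T|\le\sum_{j>\sqrt n}\frac{n^2}{j^3}+\sum_{j\le\sqrt n}K\sqrt n=O(n).
\]
Both $\rho_k$ and $\bar\rho_k$ lie in $[0,n/j]$, so $|T|\le Kn\log n$ always. Hence $\E T^2=O(n^2\log n)$ as well.
\end{proof}

\section{Asymptotics of the cost of Quick-Find}\label{secqf}

We use two classical theorems.
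\begin{itemize}
\item \emph{Donsker's theorem}, in almost sure form \cite[Section 3.1]{SW}. One can define on one space a Brownian bridge $B$ and, for each $n$, independent variables $V_{1,n},\dots,V_{n,n}$ uniform on $[0,1]$, such that
\[
B_n(t)=n^{-1/2}\bigl(\#\{k\le n:V_{k,n}\le t\}-nt\bigr)
\]
converges to $B(t)$ uniformly on $[0,1]$, almost surely.
\item \emph{Vervaat's theorem} \cite{Ve}. Extend $B$ with period $1$, and let $\tau$ be the almost surely unique point of $[0,1)$ where it is minimal. Then $\exc(t)=B(\tau+t)-B(\tau)$, restricted to $[0,1]$, is a normalized Brownian excursion.
\end{itemize}
We define $W$ from this excursion, and extend $B_n$ with period $1$ too. We use the parking model in which car $k$ tries place $\lceil nV_{k,n}\rceil$, with independent labels and coins.

\begin{proof}[Proof of Theorem \ref{qf}]
Fix $\beta\ge0$ and put $m=m(\beta)$. Below, $o_P(1)$ denotes a quantity tending to $0$ in probability.

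\smallskip
\emph{From costs to displacements.} Condition on the labels, on the tries and coins of the first $k-1$ cars, and on the block tried by car $k$. Then $A_k$ has mean $(L_k+R_k)/2$, while $D_k$ is uniform on $\{0,\dots,L_k-1\}$. So the variables $\Delta_k=A_k-D_k-(R_k+1)/2$ are martingale differences, and $|\Delta_k|\le L_k+R_k\le n$. By Lemma \ref{sizes},
\[
\E\Bigl(\sum_{k\le m}\Delta_k\Bigr)^2\le n\sum_k\E(L_k+R_k)\le n\sum_{j=1}^{n-1}\Bigl(\min\Bigl(n,\frac{n^2}{j^2}\Bigr)+K\sqrt n\Bigr)=O(n^{5/2}).
\]
Since $\sum_k\E(R_k+1)=O(n\log n)$ by \eqref{means}, we get
\[
W_n(\beta)=n^{-3/2}\sum_{k\le m}D_k+o_P(1).
\]

\smallskip
\emph{The limit of the displacements.} Let $1\le j\le n$ and $j-n\le i\le j$. Of the $n$ points $V_{k,n}$, exactly $j-i+\sqrt n\,(B_n(j/n)-B_n(i/n))$ lie in the arc $(i/n,j/n]$ modulo $1$. Of the last $n-m=\beta\sqrt n+O(1)$ points, the number in this arc is $\sqrt n\,(\beta(j-i)/n+o_P(1))$, uniformly in $i$ and $j$. This is trivial for $\beta=0$, and follows from the Glivenko--Cantelli theorem otherwise. Subtracting, we find that, uniformly in $i$ and $j$,
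\[
n^{-1/2}\sum_{l=i+1}^j(\nu(l)-1)=B(j/n)-B(i/n)-\beta\,\frac{j-i}n+o_P(1).
\]
Lemma \ref{walk} and the uniform continuity of $B$ now give
\[
W_n(\beta)=\int_0^1\max_{t-1\le s\le t}\bigl(B(t)-B(s)-\beta(t-s)\bigr)\,dt+o_P(1).
\]
The integrand has period $1$, so we may replace $B$ by its shifted version $\exc$. As $\exc\ge0=\exc(0)$, no $s<0$ gives a larger value than $s=0$. The integral is therefore $W(\beta)$.

\smallskip
\emph{Uniformity in $\beta$.} Both $W_n$ and $W$ are nonnegative and nonincreasing, and $W$ is $1$-Lipschitz. So, for $\delta>0$ and an integer $N\ge1$,
\[
\sup_{\beta\ge0}|W_n(\beta)-W(\beta)|\le\max_{0\le i\le N}|W_n(i\delta)-W(i\delta)|+\delta+W(N\delta).
\]
The uniform continuity of $\exc$ implies that $W(\beta)\to0$ as $\beta\to\infty$. Letting $n\to\infty$, then $N\to\infty$, then $\delta\to0$ proves the uniform convergence. The other assertions follow, since $W(0)=\int_0^1\exc(t)\,dt$ and $W$ vanishes at infinity.
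\end{proof}

\section{Concluding remarks}

The growth hypothesis enters Section \ref{partial} only through the convergence of $\sum_{x,y}x^2h(x,y)\theta^{x+y}$. Theorem \ref{main} therefore holds, with the same proof, whenever $h(x,y)=O(e^{\varepsilon(x+y)})$ for every $\varepsilon>0$. On the other hand, the proof depends on the product formula of Lemma \ref{product}, and unlike the method of \cite{CM} it offers no route to general kernels. We have not considered the total cost of QFW, which is the subject of a conjecture in \cite{CM}; for this we refer to \cite{KP}.

\end{document}
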